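\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof, and the converse, of the\\
Lia--Longobardi--Marino--Trombetti theorem\\ on scattered subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lia, Longobardi, Marino and Trombetti gave three conditions under which
the subspace
$\{(x,x^\sigma+a,x^{\sigma^2}+b): x\in\F_{q^m},\ a,b\in\F_q\}$ of
$\F_{q^m}^3$ is scattered, and so yields a minimal $[m+2,3,m-2]$
rank-metric code. We prove their theorem by one short computation, which
uses only that $\sigma$ has order $m$ and fixed field $\F_q$. We then show
that the three conditions are also necessary, and that together they say
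exactly that $\gcd(m,q^3-q)=1$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $m\ge2$, and put $K=\F_q$ and
$L=\F_{q^m}$. Let $\sigma\colon x\mapsto x^{q^s}$, where $1\le s<m$ and
$\gcd(s,m)=1$. Thus $\sigma$ is an automorphism of $L$ of order $m$ with
fixed field $K$. A $K$-subspace $U$ of $L^3$ is \emph{scattered} \cite{BL}
if $\dim_K(U\cap P)\le1$ for every one-dimensional $L$-subspace $P$.
We consider the $(m+2)$-dimensional $K$-subspace
\[
 U_\sigma=\{(x,\;x^\sigma+a,\;x^{\sigma^2}+b): x\in L,\ a,b\in K\}.
\]
The following is the main theorem of Lia, Longobardi, Marino and Trombetti
\cite[Theorem~3.5]{LLMT}, who state it for $m\ge5$.

\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item[\rm(i)] $\gcd(q-1,m)=1$;
\item[\rm(ii)] $p$ does not divide $m$;
\item[\rm(iii)] $Q(X)=X^{\sigma^2+1}-X^{\sigma+1}-X^\sigma+X$ has no root
in $L\setminus K$.
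\end{enumerate}
Then $U_\sigma$ is scattered.
\end{theorem}

Its interest comes from the work of Alfarano, Borello, Neri and Ravagnani
\cite{ABNR}: a scattered subspace of $L^3$ of dimension $m+2$ gives a
three-dimensional minimal rank-metric code of the least possible length.

\paragraph{Previous work.}
The only earlier proof of Theorem~\ref{main} that we know is the original
one. It cuts $U_\sigma$ by the planes $x_1=\lambda x_0$ and treats two
cases. For $\lambda\in K$, it applies the characterization of linearized
polynomials with maximum kernel due to Csajb\'ok, Marino, Polverino and
Zullo \cite{CMPZ}, and computes powers of a companion matrix. For
$\lambda\notin K$, it eliminates between linearized equations of
$\sigma$-degrees two and three, and a second elimination between the
resulting coefficients produces $Q$. The recent existence theorems for
scattered subspaces and minimal codes in \cite{G,GN} are probabilistic and
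do not concern $U_\sigma$.

Condition (iii) is studied further in \cite[Section~3]{LLMT}. For odd
$m\ge5$, results of McGuire and Sheekey \cite{MS} are used there to restate
it as the nonvanishing on $K^*$ of a recursively defined function.
Explicit sufficient conditions for $U_\sigma$ to be scattered are given for
$m=5$, for $m=7$, and for $q\in\{2,3\}$ with $s=1$. For general parameters,
the explicit condition given is $\gcd(m,(q^{2s}-q^s+1)!)=1$.

\paragraph{What is new.}
Section~\ref{sec:main} gives a new proof of Theorem~\ref{main} in full. It
needs no case distinction, elimination, matrices or theory of linearized
polynomials, and it quotes no result. The idea is to study the scalar $\mu$
relating two proportional vectors of $U_\sigma$, after choosing the first
vector to have $a=0$. The equations obtained in this way also lead to an
exact criterion, proved in Section~\ref{sec:exact}.

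\begin{theorem}\label{exact}
The following are equivalent:
\begin{enumerate}
\item[\rm(a)] conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold;
\item[\rm(b)] $U_\sigma$ is scattered;
\item[\rm(c)] $\gcd(m,q^3-q)=1$.
\end{enumerate}
\end{theorem}

Nothing after Section~\ref{sec:main} is needed for Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Since $\sigma$ fixes $K$, a vector $(x,y,z)$ lies in $U_\sigma$ if and only
if $y-x^\sigma\in K$ and $z-y^\sigma\in K$.

Suppose that $\dim_K(U_\sigma\cap P)\ge2$ for some one-dimensional
$L$-subspace $P$. Then the $K$-linear form $y-x^\sigma$ vanishes at some
nonzero $u\in U_\sigma\cap P$, and $\mu u\in U_\sigma$ for some
$\mu\in L\setminus K$. Write $u=(x,\,y,\,y^\sigma+b)$ with $y=x^\sigma$ and
$b\in K$. The condition $\mu u\in U_\sigma$ reads
\begin{equation}\label{eq:member}
 (\mu-\mu^\sigma)\,y\in K,\qquad (\mu-\mu^\sigma)\,y^\sigma+b\mu\in K .
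\end{equation}
Here $y\ne0$, since otherwise $b\mu\in K$, which forces $b=0$ and $u=0$.
So $(\mu-\mu^\sigma)y\in K^*$, and after dividing $\mu$ by this constant we
may assume that it equals $1$. With $\lambda=y^\sigma/y$, conditions
\eqref{eq:member} become
\begin{equation}\label{eq:key}
 \mu-\mu^\sigma=1/y,\qquad \lambda+b\mu\in K .
\end{equation}
As $\sigma$ fixes $\lambda+b\mu$, we get
$\lambda^\sigma-\lambda=b(\mu-\mu^\sigma)=b/y$. Therefore
\[
 Q(\lambda)=\lambda\,(\lambda^\sigma-\lambda)^\sigma-(\lambda^\sigma-\lambda)
 =\frac{y^\sigma}{y}\cdot\frac{b}{y^\sigma}-\frac{b}{y}=0 .
\]
By (iii), $\lambda\in K$. Iterating $y^\sigma=\lambda y$ now gives
$y=y^{\sigma^m}=\lambda^m y$, so $\lambda=1$ by (i). Thus $y\in K$.
Iterating $\mu^\sigma=\mu-1/y$ then gives $\mu=\mu^{\sigma^m}=\mu-m/y$,
which contradicts (ii).
\qed

\section{Proof of Theorem~\ref{exact}}\label{sec:exact}

The number $n=q^3-q$ is the order of the group $\PGL_2(K)$ of fractional
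linear maps with coefficients in $K$. These maps permute
$\overline K\setminus K$, where $\overline K\supseteq L$ is an algebraic
closure, and they commute with $x\mapsto x^q$.

\medskip\noindent
\textbf{(a)$\Rightarrow$(b).} This is Theorem~\ref{main}.

\medskip\noindent
\textbf{(c)$\Rightarrow$(a).}
Conditions (i) and (ii) are clear. Suppose that $\lambda\in L\setminus K$
is a root of $Q$, that is,
$\lambda(\lambda^{\sigma^2}+1)=\lambda^\sigma(\lambda+1)$. As observed in
the proof of \cite[Proposition~3.10]{LLMT}, this says that $\sigma$ fixes
the nonzero element $c=(\lambda+1)(\lambda^\sigma+1)/\lambda$. Hence
$c\in K^*$ and
\[
 \lambda^\sigma=g(\lambda),\qquad\text{where}\quad
 g(X)=\frac{(c-1)X-1}{X+1}.
\]
The determinant of $g$ is $c$, so $g\in\PGL_2(K)$ and
$\lambda^{\sigma^n}=g^n(\lambda)=\lambda$. Since also
$\lambda^{\sigma^m}=\lambda$ and $\gcd(m,n)=1$, we get
$\lambda^\sigma=\lambda$, a contradiction.

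\medskip\noindent
\textbf{(b)$\Rightarrow$(c).}
Suppose that a prime $r$ divides both $m$ and $n$. We construct a solution
of \eqref{eq:key}. By Cauchy's theorem, some $h\in\PGL_2(K)$ has order $r$.
It moves a point of $K\cup\{\infty\}$, and after conjugation we may assume
that this point is $\infty$. So $h(X)=(AX+B)/(X+D)$ with $A,B,D\in K$ and
$AD\ne B$. Consider
\[
 F(X)=X^q(X+D)-(AX+B)=(X^q-A)(X+D)+(AD-B).
\]
(The link between such polynomials and $\PGL_2(K)$ is well known; see
Stichtenoth and Topuzo\u{g}lu \cite{ST}.) The second expression shows that
$F$ is coprime to $F'=X^q-A$. Hence $F$ has $q+1\ge3$ distinct roots in
$\overline K$. Those in $K$ satisfy the quadratic equation $X(X+D)=AX+B$,
so some root $\mu$ is not in $K$. From $\mu^q=h(\mu)$ we get
$\mu^{q^j}=h^j(\mu)$ for all $j\ge0$. As $h^m=1$, it follows that
$\mu\in L\setminus K$. Moreover,
\[
 \mu^\sigma=h^s(\mu)=\frac{\alpha\mu+\beta}{\gamma\mu+\delta}
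\]
for some $\alpha,\beta,\gamma,\delta\in K$ with
$\Delta=\alpha\delta-\beta\gamma\ne0$.

Put $y=1/(\mu-\mu^\sigma)$. Then
\[
 \lambda=\frac{y^\sigma}{y}
 =\frac{\mu-\mu^\sigma}{h^s(\mu)-h^s(\mu^\sigma)}
 =\frac{(\gamma\mu+\delta)(\gamma\mu^\sigma+\delta)}{\Delta}
 =\frac{\gamma(\alpha\mu+\beta)+\delta(\gamma\mu+\delta)}{\Delta}.
\]
So \eqref{eq:key}, and hence \eqref{eq:member}, holds with
$b=-\gamma(\alpha+\delta)/\Delta$. The nonzero vector
$u=(y^{\sigma^{-1}},y,y^\sigma+b)$ and its multiple $\mu u$ therefore both
lie in $U_\sigma$. As $\mu\notin K$, the subspace $U_\sigma$ is not
scattered.
\qed

\section{Consequences}

By Theorem~\ref{exact}, whether $U_\sigma$ is scattered does not depend on
$s$. For prime $m$, it is scattered exactly when
$q\not\equiv0,\pm1\pmod m$. This extends the treatment of $m=5$ and $m=7$ in
\cite{LLMT} to all primes. It also shows that the examples for
$(q,m)=(4,5)$ suggested in the conclusions of \cite{LLMT} cannot be
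$U_\sigma$ itself.

If $\gcd(m,6)>1$, then $U_\sigma$ is never scattered, because $6$ divides
$q^3-q$. If $\gcd(m,6)=1$, then it is scattered for every prime power
$q\equiv2\pmod m$, and so for infinitely many powers of $2$.

For completeness we recall the passage to codes, which is due to
\cite{ABNR,LLMT}. The \emph{rank weight} of $v\in L^N$ is the dimension of
the $K$-span of its entries. Its \emph{support} $\supp(v)$ is the orthogonal
complement in $K^N$ of $\{t\in K^N:\sum_i t_iv_i=0\}$. An
$[N,k,d]_{q^m/q}$ \emph{code} is a $k$-dimensional $L$-subspace of $L^N$
whose least nonzero rank weight is $d$. It is \emph{minimal} if, for nonzero
codewords, $\supp(v')\subseteq\supp(v)$ implies $v'\in Lv$.

\begin{corollary}
Let $m\ge5$ and $\gcd(m,q^3-q)=1$, and let $u_1,\dots,u_{m+2}$ be a
$K$-basis of $U_\sigma$. Then the vectors $v_f=(f(u_1),\dots,f(u_{m+2}))$,
where $f$ runs over the $L$-linear forms on $L^3$, form a minimal
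$[m+2,3,m-2]_{q^m/q}$ code.
\end{corollary}

\begin{proof}
A map $R(x)=\sum_{i=0}^j c_ix^{\sigma^i}$ on $L$ with $c_j\ne0$ has kernel
of $K$-dimension at most $j$. This standard fact follows by induction on
$j$: if $R(t)=0$ with $t\ne0$, then $R(tx)=S(x^\sigma-x)$, where $S$ has the
same form with $j-1$ in place of $j$.

Let $f\ne0$. Applying this fact to $R(x)=f(x,x^\sigma,x^{\sigma^2})$ shows
that the rank weight $\dim_K f(U_\sigma)$ of $v_f$ is at least $m-2$. So the
code has dimension $3$ and $d\ge m-2$. Delsarte's bound $mk\le N(m-d+1)$
\cite{D} reads $3m\le(m+2)(m-d+1)$, which excludes $d\ge m-1$ because
$m\ge5$.

Finally, $\dim_K(U_\sigma\cap\ker f)\ge(m+2)-m=2$. Since $U_\sigma$ is
scattered, $U_\sigma\cap\ker f$ spans the plane $\ker f$ over $L$. If
$\supp(v_{f'})\subseteq\supp(v_f)$, then $f'$ vanishes on
$U_\sigma\cap\ker f$, hence on $\ker f$, and so $f'\in Lf$.
\end{proof}

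\end{document}
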